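# Quartic quantum speedups for tensor problems at all sublinear Kikuchi levels

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum algorithms for planted $k$XOR and sparse tensor PCA run the level-$\ell$ Kikuchi method in roughly the fourth root of the matrix dimension $N$. The known bounds carry a further factor $\ell^{O(\ell)}$, and are quartic speedups only for $\ell=n^{o(1)}$. We remove this factor. A new guiding state, prepared by a circuit of polynomial size, gives gate count $2^{O(\ell)}N^{1/4}\,\mathrm{poly}(n)$ for every $\ell$ up to a constant fraction of $n$. The speedup over the power method on the same matrix is therefore quartic for all $\ell=o(n)$. We also prove recovery for asymmetric tensors of even order $k$, which Fontana *et al.* left open. It uses $O(\rho^{-2}n(n/\ell)^{k/2-1})$ observations of bias $\rho$, with no logarithmic loss, and is exact for $\ell\le n/\log n$.

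## 1 Introduction

### 1.1 Motivation

A rank-one tensor of order $k$ and side $n$, with entries $\pm1$, is observed at about $m$ random positions. Each observed sign is correct with probability $(1+\rho)/2$. There are two tasks:

- **Detection:** distinguish these data from uniformly random signs.
- **Recovery:** find the factors of the tensor.

For symmetric tensors this is planted $k$XOR. The level-$\ell$ Kikuchi method [2] uses a matrix of dimension $N=(\Theta(n/\ell))^\ell$, and a normalized version succeeds at $m\asymp\rho^{-2}n(n/\ell)^{k/2-1}$ [5]. Hence any polynomial saving in observations below $n^{k/2}$ requires a level $\ell=n^\nu$ with $\nu>0$. For example, $m=n^{1+\epsilon}$ at constant bias, a regime used in cryptography, requires $\nu=1-2\epsilon/(k-2)$. The existing quantum bounds are not quartic at any such level.

### 1.2 The Kikuchi method and quantum algorithms

Hastings [3] obtained a quartic speedup for dense tensor PCA by running amplitude amplification from a *guiding state* built from the data. The following results concern the sparse problem.

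| Work | Gate count for detection | Scope |
|---|---|---|
| Schmidhuber *et al.* [4] | $mn^{\ell/4}\ell^{O(\ell)}\,\mathrm{polylog}\,n$ | even $k$, symmetric |
| Fontana *et al.* [1] | $mn^{\ell/4}(\ell/k)^{\ell/2}\,\mathrm{polylog}\,n$ | even $k$, $\ell=o(\sqrt n)$; symmetric recovery, asymmetric detection |
| Schmidhuber and Hastings [5] | $N^{1/4}\ell^{O(\ell)}\,\mathrm{poly}(n)$ | all $k$, $\ell^2\log n=o(n)$; symmetric recovery, no logarithmic loss in $m$ |
| This work | $mN^{1/4}2^{O(\ell)}\,\mathrm{poly}(\ell,\log n)$ | $\ell$ up to a constant fraction of $n$; see Section 1.3 |

The table takes $\rho$ constant. At $\ell=n^\nu$, the overhead of [1] equals $N^{\nu/(2-2\nu)-o(1)}$. Even with only $N^{1/4}$ rounds of amplification, the total cost would reach $N^{1/2}$ at $\nu=1/3$ and $N$ at $\nu=3/5$.

### 1.3 Summary of contributions

**Removal of the overhead.** Theorem 6 replaces $\ell^{O(\ell)}$ by $2^{O(\ell)}$, for every $k\ge3$ and any matrix on which the planted vector has large energy. The guiding state needs only an arbitrarily small constant fraction of the observations. Since $2^{O(\ell)}=N^{o(1)}$ for $\ell=o(n)$, the cost is $N^{1/4+o(1)}\mathrm{poly}(n)$ throughout that range.

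Two ideas are involved. We build the state one clause at a time and amplify each step separately, so the costs of the steps add. We also add a few heavy random clauses to the data. This gives a bound on the *inverse* moment of the overlap that holds at every level.

**Recovery for asymmetric tensors.** For even $k$, Theorem 10 gives detection and recovery with $m=O(\rho^{-2}n(n/\ell)^{k/2-1})$. For asymmetric recovery, [1] gave only numerical evidence.

**A matching bound on guiding states.** Our state has squared overlap $2^{-O(\ell)}N^{-1/2}$ with the planted vector. Proposition 7 shows that no guiding state of degree $O(\ell)$ in the observed signs does better by more than $2^{O(\ell)}$.

### 1.4 Classical algorithms and limitations

As in [1, 4, 5], speedups are measured against the power method on the same matrix. For large $k$, Gupta *et al.* [6] give a classical detection algorithm quadratically faster than that baseline. Mao [7] and Babakhani *et al.* [8] give other classical hierarchies. We claim no lower bound against general classical algorithms.

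Our constants are large, and we do not improve the numerical estimates of [1] at $n\approx100$. Theorem 6 holds for odd $k$, but we construct a suitable matrix only for even $k$.

## 2 Quantum algorithm

### 2.1 Notation and standard tools

Fix $k\ge3$. Constants depend only on $k$. We write $\ell=ck$ with $c$ an integer, put $x=n/\ell$, and assume $x\ge x_0$ for a large constant $x_0$. The notation $O^*$ hides factors polynomial in $\ell$, $1/\rho$ and the logarithms of the other parameters.

As in [1], a subset $U$ of a ground set $V$ is stored as a basis state $|U\rangle$ of $|V|$ qubits. The operator $a_S^\dagger$ maps $|U\rangle$ to $|U\cup S\rangle$ if $U\cap S=\emptyset$, and to $0$ otherwise. These operators commute.

We use three results of [10].

- **Uniform amplification** (Theorem 30). Given a block-encoding of $B/\alpha$ and a bound $\|B\|\le\beta\le\alpha$, one can block-encode $B/2\beta$ to error $\varepsilon$ with $O((\alpha/\beta)\log(\alpha/\beta\varepsilon))$ calls.
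- **Filtering** (Lemma 25, Theorem 56). Given a block-encoding of a Hermitian $H$, one can block-encode $f(H)$ with $O(g^{-1}\log(1/\varepsilon))$ calls. Here $f$ is real, $|f|\le\varepsilon$ on $[-1,\lambda]$, and $f\ge1/4$ on $[\lambda+g/2,1]$.
- **Fixed-point amplitude amplification** (Theorem 27). A flag probability of at least $p_0$ can be raised to $1-\varepsilon$ in $L=O(p_0^{-1/2}\log(1/\varepsilon))$ rounds, without changing the flagged state. Any flag probability $p$ grows to at most $O(L^2p)$.

We also use sparse block-encodings, as in [1, Section 2.5] and [10, Lemma 48]. Let $B$ be a signed sum of $M$ moves $|U\rangle\mapsto|U\triangle S\rangle$. Suppose at most $s_1$ of them are available at any input and at most $s_2$ at any output. Then $B/\sqrt{s_1s_2}$ has a block-encoding with $O^*(M+n)$ gates. One selects an available move by its rank in the list and performs it. One then replaces its name by its rank at the output, and projects that rank on the uniform superposition.

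### 2.2 Tensor model

We treat two models together.

- **Symmetric:** $V=[n]$, the edge set $\mathcal E$ consists of all $k$-subsets, and $\mathcal X_j=\binom{[n]}{jk}$.
- **Asymmetric:** $V=[k]\times[n]$, an edge has one vertex in each of the $k$ rows, and $\mathcal X_j$ consists of the sets with $j$ vertices in each row.

Fix $z\in\{\pm1\}^V$ and write $z_S=\prod_{v\in S}z_v$. In an *instance of size $m$*, each edge is observed an independent $\mathrm{Poi}(q)$ number of times, where $q=m/|\mathcal E|$. Each observation $(S,b)$ has an independent sign $b$, with mean $\rho z_S$ in the planted case and $0$ in the null case. This is the Skellam model of [1, 4], and $\rho$ is known. Dividing the observations at random gives independent smaller instances.

Put
$$N=|\mathcal X_c|,\qquad |z\rangle=N^{-1/2}\sum_{U\in\mathcal X_c}z_U|U\rangle .$$
In both models $n\le x^\ell\le N\le(ekx)^\ell$.

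### 2.3 A norm bound

One estimate controls both the state preparation and the Kikuchi matrix. Let $\mathcal X,\mathcal Y$ be families of subsets of $V$ of size at most $\ell$, regarded as disjoint sets of *states*. Fix a splitting $S=S^-\sqcup S^+$ of each edge.

A *forward move* along $S$ takes $U\in\mathcal X$ with $U\cap S=S^-$ to $U\triangle S\in\mathcal Y$. A *backward move* is its reverse. Let $M_S$ be the $0/1$ matrix of the forward moves. If a direction of an edge inserts any vertices, fix one of them as its *tag*. The *weight* of a set of moves is $q$ times its size.

**Proposition 1.** *Let $d\ge2$. Suppose that at every state:*

- *the available moves have weight at most $d$;*
- *those with any given tag have weight at most $kd/n$;*
- *those without a tag have weight at most $d/x$.*

*Let $A=\sum_{(S,b)}bM_S$, where the independent signs may have any law depending only on the edge. Let $P$ project on the states at which at most $2d$ observations give an available move. Then, except with probability $x^{-4\ell}$,*
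$$\|P(A-\mathbb EA)P\|\le C_0\sqrt{d\ell},$$
*where $C_0$ is an absolute constant.*

The proof is in Appendix A. Bounds without logarithmic loss are due to Kothari and Xu [9] for dense Kikuchi matrices and to [5] for sparse normalized ones. Our count of walks follows the excess count of [5]; see also [11]. We need the present form because it also covers operators that only create vertices.

### 2.4 State preparation

Take a planted instance of size $m\ge n$, and define $\eta$ by
$$\rho^2m=\eta\,\ell\,x^{k/2}.\tag{1}$$
We assume $\eta\le x^{k/2}$. For $\psi\in\mathbb R^{\mathcal E}$ let $R(\psi)=\sum_S\psi_Sa_S^\dagger$. The guiding state of [1, 4] is proportional to $R(T)^c|\emptyset\rangle$, where $T$ is the data tensor. We modify it as follows.

1. Divide the observations at random into $c$ batches. Let $\phi_j\in\mathbb R^{\mathcal E}$ be the signed count vector of batch $j$. These vectors are independent, with mean $\mu=\rho q_0(z_S)_S$ and covariance $q_0I$, where $q_0=m/(c|\mathcal E|)$.
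2. Draw independent uniform edges $S_j$ and signs $\tau_j,\sigma_j$. Put
$$\psi_j=\phi_j+\sqrt{m/c}\;\tau_j e_{S_j},\qquad \psi=\sum_{j=1}^c\sigma_j\psi_j .$$
3. With $\beta=(C_0+2)\sqrt{m\ell}$, define the subnormalized mixed state
$$\Gamma=\mathbb E_{S,\tau,\sigma}\,|\gamma_\psi\rangle\langle\gamma_\psi|,\qquad |\gamma_\psi\rangle=\bigl(R(\psi)/2\beta\bigr)^c|\emptyset\rangle .$$

The weight of the added clause is chosen so that
$$\mathbb E_{S_j,\tau_j}\,\psi_j\psi_j^\top=\phi_j\phi_j^\top+q_0I.\tag{2}$$

**Proposition 2.** *With probability $1-O(1/n)$, the following holds for all $S,\tau,\sigma$ simultaneously. The restriction of $R(\psi)$ to $\bigcup_{j<c}\mathcal X_j$ has norm at most $\beta$.*

*Proof.* Except with probability $e^{-m/3}$, there are at most $2m$ observations. Fix $\sigma$ and let $A=R(\sum_j\sigma_j\phi_j)$. Apply Proposition 1 with $S^-=\emptyset$, $d=m$, $\mathcal X=\bigcup_{0\le j<c}\mathcal X_j$ and $\mathcal Y=\bigcup_{1\le j\le c}\mathcal X_j$.

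A vertex lies in at most a fraction $k/n$ of the edges. The untagged moves are the backward ones, and a state contains at most a fraction $x^{-k}$ of the edges. So the hypotheses hold. Since $P=I$, we get $\|A-\mathbb EA\|\le C_0\sqrt{m\ell}$. A union bound over $\sigma$ costs $2^cx^{-4\ell}\le1/n$.

The absolute column sums of $\mathbb EA$ are at most $\rho m$, and its absolute row sums are at most $\rho mx^{-k}$. Hence $\|\mathbb EA\|\le\rho mx^{-k/2}\le\sqrt{m\ell}$, by (1). The added clauses contribute at most $c\sqrt{m/c}\le\sqrt{m\ell}$. ∎

**Proposition 3.** *With probability $1-O(1/n)$, a circuit of $O^*(m\log(1/\varepsilon))$ gates prepares a state whose flagged component is within $\varepsilon$ of a purification of $\Gamma$.*

*Proof.* Hold $S,\tau,\sigma$ in uniform superposition and control all operations on them.

The number of observations inside a given state is Poisson with mean at most $mx^{-k}\le\ell/\rho^2$. There are at most $n^{2\ell}$ states. By a Chernoff bound, with probability $1-O(1/n)$ each contains at most $s_2=O(\ell/\rho^2+\ell\log n)$ observations.

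The data part of $R(\psi)$ therefore has a sparse block-encoding with normalization $\sqrt{2ms_2}$. A linear combination with the $c$ added clauses encodes $R(\psi)$ with normalization $O^*(\beta)$, using $O^*(m)$ gates.

By Proposition 2, uniform amplification turns this into an encoding of $R(\psi)/2\beta$ with error $\varepsilon/c$. Apply it $c$ times, with fresh ancillas each time. ∎

## 3 Analysis of detection

### 3.1 Theory

The overlap proofs in [1, 4] use Chebyshev's inequality. The next proposition replaces that step and places no restriction on $c$.

**Proposition 4.** *Let $F$ be a multilinear map from $(\mathbb R^{\mathcal E})^c$ to a Hilbert space. Except with probability $\delta$ over the data,*
$$\mathbb E_{S,\tau}\|F(\psi_1,\dots,\psi_c)\|^2\ge\delta\,2^{-c}\,\|F(\mu,\dots,\mu)\|^2 .$$

*Proof.* Let $Y_j=\mathbb E_{S,\tau}\|F(\psi_1,\dots,\psi_j,\mu,\dots,\mu)\|^2$. We may assume $Y_0>0$. Condition on $\phi_1,\dots,\phi_{j-1}$ and consider the positive semidefinite quadratic form
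$$Q(y)=\mathbb E_{S,\tau}\|F(\psi_1,\dots,\psi_{j-1},y,\mu,\dots,\mu)\|^2 .$$
Put $t=q_0\operatorname{tr}Q$. Then $Y_{j-1}=Q(\mu)$, and (2) gives $Y_j=Q(\phi_j)+t$. In particular $Y_{j-1}>0$ implies $t>0$, and so $Y_j>0$.

By the triangle and Cauchy–Schwarz inequalities,
$$Q(\mu)\le\Bigl(\sqrt{Q(\phi_j)}+\sqrt{Q(\phi_j-\mu)}\Bigr)^2\le\bigl(Q(\phi_j)+t\bigr)\Bigl(1+\frac{Q(\phi_j-\mu)}t\Bigr).$$
Since $\phi_j$ has covariance $q_0I$, we have $\mathbb E\,Q(\phi_j-\mu)=t$. Thus the conditional expectation of $Y_{j-1}/Y_j$ is at most $2$. Multiplying over $j$ gives $\mathbb E[Y_0/Y_c]\le2^c$, and Markov's inequality finishes the proof. ∎

**Theorem 5 (overlap).** *There is a constant $C$ with the following property. For every fixed positive semidefinite $G$ on $\mathbb C^{\mathcal X_c}$, except with probability $\delta$ over the data,*
$$\operatorname{tr}(G\Gamma)\ge\delta\,(\eta/C)^c\,N^{-1/2}\,\langle z|G|z\rangle .$$

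*Proof.* The operators $R(\psi_j)$ commute, so
$$\mathbb E_\sigma\bigl[\sigma_1\cdots\sigma_c\,R(\psi)^c\bigr]=c!\,R(\psi_1)\cdots R(\psi_c).$$
Let $F(y_1,\dots,y_c)=G^{1/2}R(y_1)\cdots R(y_c)|\emptyset\rangle$. Jensen's inequality gives
$$\operatorname{tr}(G\Gamma)\ge\frac{c!^2}{(2\beta)^{2c}}\;\mathbb E_{S,\tau}\|F(\psi_1,\dots,\psi_c)\|^2 .$$

Let $\pi_c$ be the probability that $c$ uniform edges are disjoint. Each edge meets the earlier ones with probability at most $k/x\le1/2$, so $\pi_c\ge2^{-c}$. By symmetry, every $U\in\mathcal X_c$ has $\pi_c|\mathcal E|^c/N$ ordered decompositions into edges. Hence
$$R(\mu)^c|\emptyset\rangle=\pi_c\,(\rho m/c)^c\,N^{-1/2}|z\rangle .$$
Proposition 4 and $c!\ge(c/e)^c$ now give
$$\operatorname{tr}(G\Gamma)\ge\delta\left(\frac{\rho^2m}{32e^2(C_0+2)^2\,\ell}\right)^{c}\frac{\langle z|G|z\rangle}{N}.$$
Finally, $(\rho^2m/\ell)^c=\eta^cx^{\ell/2}\ge\eta^c(ek)^{-\ell/2}N^{1/2}$. ∎

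### 3.2 Resource estimation

**Theorem 6 (detection with any matrix).** *Let $H$ be a Hermitian matrix on $\mathbb C^{\mathcal X_c}$, block-encoded with $T_H$ gates. Let $-1\le\lambda_0<\lambda_1\le1$ and $g=\lambda_1-\lambda_0$. Suppose we have an instance as in Section 2.4, which may be planted or null and is independent of $H$ given $z$. There is a quantum algorithm using*
$$O^*\!\Bigl((C/\eta)^{c/2}\,N^{1/4}\,(\delta g)^{-1/2}\,(m+T_H/g)\Bigr)$$
*gates with the following properties.*

1. *If $H\preceq\lambda_0I$, it rejects with probability at least $1-n^{-10}$.*
2. *Suppose the instance is planted and $\langle z|H|z\rangle\ge\lambda_1$. Then, except with probability $\delta+O(1/n)$ over the instance, it accepts with probability at least $1-n^{-10}$. Its output is then within trace distance $1/n$ of a state supported on eigenvalues above $\lambda_0$.*

*Proof.* Prepare $\Gamma$, apply the filter $f(H)$ with $\lambda=\lambda_0$, and amplify the event that both steps succeed. Put
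$$p_0=\tfrac1{256}\,\delta g\,(\eta/C)^cN^{-1/2}.$$
Use $O(p_0^{-1/2}\log n)$ rounds, and error $\varepsilon=p_0n^{-20}$ in both subroutines. This gives the gate count.

In case 1, the flag probability before amplification is at most $\varepsilon^2$, whatever state was prepared. It stays below $n^{-10}$ afterwards.

In case 2, let $w$ be the weight of $|z\rangle$ on eigenvalues at least $\lambda_0+g/2$. Since $\|H\|\le1$, we have $\lambda_1\le\lambda_0+g/2+2w$, so $w\ge g/4$. Thus $G=f(H)^2$ satisfies $\langle z|G|z\rangle\ge g/64$.

Condition on $H$ and apply Theorem 5 to get $\operatorname{tr}(G\Gamma)\ge4p_0$. After the preparation error, the flag probability is still at least $p_0$. The normalized flagged state has weight at most $\varepsilon^2/p_0$ on eigenvalues at most $\lambda_0$. ∎

For the symmetric Kikuchi matrix and thresholds of [1], $T_H=O^*(m)$ and $g=\Omega(\rho)$. Any fixed $\eta>0$ and $\delta>0$ then give $O^*(m\,2^{O(\ell)}N^{1/4})$ gates, with the matrix and the level unchanged.

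Degree-normalized tests, the type used in [5], also fit. Let $W$ be a positive diagonal matrix. Suppose $W^{-1/2}KW^{-1/2}\preceq t_0I$ in the null case, and $\langle z|K|z\rangle\ge t_1\langle z|W|z\rangle$ with $t_1>t_0$ in the planted case. Then take $H$ proportional to $K-t_0W$, with $\lambda_0=0$.

### 3.3 Optimality of the overlap

The next bound is a low-degree calculation in the sign-degree framework of [5]. Note that our $\Gamma$ has degree $2c$ in the signs, and that a subnormalized state has Frobenius norm at most $1$.

**Proposition 7.** *Consider the asymmetric model with uniformly random $z$. Fix $\Lambda\ge1$ and let $\rho^2m\le\Lambda\ell x^{k/2}$. Let $\Gamma'$ be a Hermitian matrix polynomial of degree at most $\Lambda c$ in the observed signs. Its coefficients may depend arbitrarily on the observed positions. Then*
$$\mathbb E_{\rm planted}\langle z|\Gamma'|z\rangle\le2^{O_\Lambda(\ell)}N^{-1/2}\bigl(\mathbb E_{\rm null}\|\Gamma'\|_F^2\bigr)^{1/2}.$$

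*Proof.* Write $\Gamma'=\sum_Ib_I\Gamma'_I$ over sets $I$ of observations, where $b_I$ is the product of their signs. Let $\partial I$ be the symmetric difference of their edges. Averaging over the signs and $z$ shows that the left side equals
$$\frac1N\,\mathbb E\sum_I\rho^{|I|}\sum_{U\triangle U'=\partial I}(\Gamma'_I)_{UU'} .$$
By Cauchy–Schwarz and Parseval, this is at most $N^{-1}\sqrt Z\,(\mathbb E_{\rm null}\|\Gamma'\|_F^2)^{1/2}$, where
$$Z=\sum_{t\le\Lambda c}\frac{(\rho^2m)^t}{t!}K_t^{\,k}.$$
Here $K_t$ is the expected number of pairs of $c$-subsets of $[n]$ whose symmetric difference is the set of values drawn an odd number of times in $t$ uniform draws.

If that set has size $2j$, there are at most $4^c\binom n{c-j}\le(4e)^c(n/c)^{c-j}$ pairs. Also, at least $t/2-j$ draws must repeat an earlier one, which has probability at most $2^t(t/n)^{t/2-j}$. Summing over $j\le\min(c,t/2)$ gives
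$$K_t\le(c+1)(4e)^c(2\sqrt\Lambda)^t(n/c)^{c-t/2}.$$
Since $\rho^2m(c/n)^{k/2}\le\Lambda\ell$ and $(n/c)^\ell\le N$, we obtain $Z\le2^{O_\Lambda(\ell)}N$. ∎

## 4 Asymmetric tensors

### 4.1 Kikuchi construction

From now on $k=2h\ge4$ and the model is asymmetric. Let
$$m=C_k\,\rho^{-2}\,\ell x^h=C_k\,\rho^{-2}\,n\,(n/\ell)^{h-1}.\tag{3}$$
We first choose $C_k$ large and then $x_0$ large. Divide the observations into three independent instances of size $m/3$, used for the matrix, the guiding state and the final vote.

Let $S^-$ be the part of $S$ in rows $1,\dots,h$, and let $\mathcal X=\mathcal X_c$. Let $\mathcal Y$ consist of the sets with $c-1$ vertices in each of those rows and $c+1$ in each other row. The matrix $A=\sum bM_S$ is one block of the symmetrized Kikuchi matrix of [1].

With $q=m/(3n^k)$, put $d=q(c+1)^hn^h$. Every move has a tag. At any state there are at most $(c+1)^hn^h$ available moves, and at most $(c+1)^hn^{h-1}$ with a given tag. So Proposition 1 applies. We use the truncated matrix $B=PAP$.

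Let $D_i=\sum_vz_va_v$, where $v$ runs over row $i$ and $a_v$ removes $v$. In the planted case,
$$\bar A:=\mathbb EA=\rho q\,D_1\cdots D_h\,D_{h+1}^\top\cdots D_k^\top .\tag{4}$$
On sets with $j$ vertices in row $i$, the operator $D_i$ is, up to diagonal signs, the matrix of a biregular graph with degrees $j$ and $n-j+1$. Its norm is therefore $\sqrt{j(n-j+1)}$, attained on the signed uniform vector. Hence
$$s:=\|\bar A\|=\rho q\,\bigl[c(n-c+1)(c+1)(n-c)\bigr]^{h/2}\ge2^{-k}\rho d .$$
Moreover $\bar A|z\rangle=s|z'\rangle$, where $|z'\rangle$ is the signed uniform unit vector on $\mathcal Y$.

### 4.2 Separation of the planted and null cases

**Proposition 8.** *Let $\epsilon=10^{-3}$. With probability $1-O(1/n)$, the null case has $\|B\|\le\epsilon s$. With the same probability, the planted case has*
$$\|B-P\bar AP\|\le\epsilon s,\qquad \|B|z\rangle\|\ge(1-3\epsilon)s .$$

*Proof.* By (3), $\rho^2d\ge C_k\ell/(3k^h)$. For large $C_k$ this gives $C_0\sqrt{d\ell}\le\epsilon s$, $d\ge\ell$ and $e^{-d/3}\le\epsilon^2/2$. Proposition 1 then yields both operator norm bounds.

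Let $\zeta$ be the fraction of $\mathcal X$, or of $\mathcal Y$, removed by $P$. A Chernoff bound gives $\mathbb E\zeta\le e^{-d/3}$. We claim that $\zeta\le\epsilon^2$ with probability $1-O(1/n)$.

- If $d\ge3\log n$, this follows from Markov's inequality.
- Otherwise $c+1\le d<3\log n$. Adding one observation changes $\zeta$ by at most $r=((c+1)/n)^h$. The Poincaré inequality for Poisson processes [12] gives $\operatorname{Var}\zeta\le(m/3)r^2=dr=O(1/n)$, and Chebyshev's inequality applies.

Thus $P$ moves each of $|z\rangle$ and $|z'\rangle$ by at most $\epsilon$. So $\langle z'|P\bar AP|z\rangle\ge(1-2\epsilon)s$, and therefore $\langle z'|B|z\rangle\ge(1-3\epsilon)s$. ∎

### 4.3 Overall quantum method for detection

The projector $P$ is computed by scanning the observations. At each retained state, at most $2d$ of them are available. Hence
$$H=B^\top B/(2d)^2$$
has a block-encoding with $O^*(m)$ gates. Apply Theorem 6 with
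$$\lambda_0=\bigl((1-4\epsilon)s/2d\bigr)^2,\qquad\lambda_1=\bigl((1-3\epsilon)s/2d\bigr)^2,\qquad\eta=C_k/3\ge C .$$
Then $g=\Omega(\rho^2)$. By Proposition 8, this solves detection with $O^*(\delta^{-1/2}mN^{1/4})$ gates.

## 5 Recovery for tensor completion

### 5.1 Weak recovery

Write $z_i\in\{\pm1\}^n$ for row $i$ of $z$, and $\hat z_i=z_i/\sqrt n$. As in [1, 3], we round a one-particle density matrix.

**Proposition 9.** *Suppose the planted conclusions of Proposition 8 and Theorem 6 hold. For each $i\le h$, $O(n\log n)$ runs of the algorithm give $y_i\in\{\pm1\}^n$ with $|\langle y_i,z_i\rangle|\ge n/2$, with probability $1-O(1/n)$.*

*Proof.* Let $|\chi\rangle$ be a unit vector supported on eigenvalues of $H$ above $\lambda_0$. Then $P|\chi\rangle=|\chi\rangle$ and $\|B|\chi\rangle\|\ge(1-4\epsilon)s$. Hence $\|\bar A|\chi\rangle\|\ge(1-5\epsilon)s$. The factors in (4) act on different rows, so
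$$\|D_i|\chi\rangle\|^2\ge(1-5\epsilon)^2\,c(n-c+1)\ge0.98\,cn .\tag{5}$$

Apply to the output the isometry $c^{-1/2}\sum_v|v\rangle\otimes a_v$, with $v$ running over row $i$. It can be implemented by selecting an occupied vertex by its rank and then uncomputing the rank. Let $\gamma$ be the reduced state of the new register. For an input $|\chi\rangle$ we have $\hat z_i^\top\gamma\hat z_i=\|D_i|\chi\rangle\|^2/(cn)$. So for the actual output, (5) gives $\hat z_i^\top\gamma\hat z_i\ge0.97$.

Pad this register to a power of two and multiply its basis states by independent random signs $\xi_v$. Apply Hadamard gates and measure, obtaining $w$. The vector $y_v=\xi_v(-1)^{v\cdot w}$ has density $y^\top\gamma y$ relative to the uniform law on sign vectors. On the first $n$ coordinates this gives
$$\mathbb E\,yy^\top=I+2\gamma_0,\qquad\gamma_0=\operatorname{Re}\gamma-\operatorname{diag}\gamma .$$
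We have $\|yy^\top\|=n$ and $\mathbb E(yy^\top)^2\preceq3nI$. By the matrix Bernstein inequality [13], $O(n\log n)$ samples estimate $\gamma_0$ within $0.01$ in operator norm, with probability $1-O(1/n)$.

Let $u$ be a top unit eigenvector of the estimate. Then
$$u^\top\gamma u\ge u^\top\gamma_0u\ge\hat z_i^\top\gamma_0\hat z_i-0.02\ge0.94 .$$
As $\gamma$ is a density matrix,
$$1.91\le\|uu^\top+\hat z_i\hat z_i^\top\|=1+|\langle u,\hat z_i\rangle| .$$
So $\|u-\hat z_i\|^2\le0.18$ after a choice of sign. Each coordinate of wrong sign contributes at least $1/n$ to this quantity. Hence $y_i=\operatorname{sign}(u)$ has the required correlation. ∎

Exchanging the two halves of the rows gives $y_i$ for $i>h$.

### 5.2 Boosting to exact recovery

**Theorem 10.** *Let $k\ge4$ be even, $\ell=ck\le n/x_0$ and $N=\binom nc^k$. Take an asymmetric instance of size (3). Except with probability $\delta+O(1/n)$, the following hold.*

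1. *Detection succeeds with $O^*(\delta^{-1/2}mN^{1/4})$ gates.*
2. *In the planted case, $O^*(\delta^{-1/2}nmN^{1/4})$ gates give estimates of all the $z_i$, each up to one sign, with expected fraction of errors at most $e^{-3n/\ell}$.*
3. *If $\ell\le n/\log n$, these estimates are exact.*

*Proof.* Part 1 was shown in Section 4.3. For recovery, obtain $y_1,\dots,y_k$ from Proposition 9, using $\delta/2$ for each half of the rows. Put $\kappa_j=\langle y_j,z_j\rangle/n$, so that $|\kappa_j|\ge1/2$.

We finish with the usual majority vote, as in [5], on the unused third of the data. For a vertex $v$ in row $i$, each observation $(S,b)$ containing $v$ casts the vote $b\prod_{j\ne i}y_j(S_j)$, where $S_j$ is the vertex of $S$ in row $j$. The number of votes is $\mathrm{Poi}(m/3n)$, and each has mean $z_v\,\rho\prod_{j\ne i}\kappa_j$.

A sum of $\mathrm{Poi}(t)$ independent signs of mean $\theta>0$ is nonpositive with probability at most $e^{-t\theta^2/2}$, by a Chernoff bound. So, up to the common sign of its row, $v$ is wrong with probability at most
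$$\exp\bigl(-4^{1-k}\rho^2m/6n\bigr)\le e^{-3x}$$
for large $C_k$. If $x\ge\log n$, a union bound over the $kn$ vertices gives part 3. ∎

**Corollary 11.** *Let $k\ge4$ be even and divide $n$. After enlarging $C_k$ and $x_0$, part 1 of Theorem 10 holds in the symmetric model with $N=\binom n\ell$. For $\ell\le n/(k\log n)$, the vector $\pm z$ is recovered exactly within the gate count of part 2.*

*Proof.* Set aside half of the observations, and divide $[n]$ into $k$ equal parts. At least a fraction $k!/k^k$ of the edges meet every part. The remaining observations on these edges form an asymmetric instance of side $n/k$. Apply Theorem 10, noting that $\binom{n/k}c^k\le\binom n\ell$.

This leaves $2^k$ candidates $y$ for $z$, one for each choice of signs of the parts. Score each by $\sum by_S$ on the reserved observations. The candidates $\pm z$ have mean score $\rho m/2$. Every other candidate has mean at most $((1-2/k)^k+O(1/n))\rho m/2\le\rho m/4$. All variances equal $m/2$. By Chebyshev's inequality, the best score identifies $\pm z$ except with probability $O(1/\rho^2m)=O(1/n)$. ∎

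## 6 Conclusion

The factor $\ell^{O(\ell)}$ in quantum Kikuchi algorithms can be removed. The quartic speedup over the power method holds for all $\ell=o(n)$, and for even order it extends to recovery of asymmetric tensors with no logarithmic loss in the number of observations. Recovery for asymmetric tensors of odd order, and constants small enough to improve finite resource estimates, are not addressed here.

## References

1. E. Fontana, S. Omanakuttan, J. L. Kim, J. Sullivan, M. Perlin, R. Shaydulin, S. Chakrabarti. End-to-end quantum algorithms for tensor problems. arXiv:2510.07273.
2. A. Wein, A. El Alaoui, C. Moore. The Kikuchi hierarchy and tensor PCA. FOCS 2019.
3. M. Hastings. Classical and quantum algorithms for tensor principal component analysis. arXiv:1907.12724.
4. A. Schmidhuber, R. O'Donnell, R. Kothari, R. Babbush. Quartic quantum speedups for planted inference. arXiv:2406.19378.
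5. A. Schmidhuber, M. Hastings. The Kikuchi hierarchy is sharp for $k$XOR. arXiv:2607.29672.
6. M. Gupta, W. He, R. O'Donnell, N. Singer. A classical quadratic speedup for planted $k$XOR. arXiv:2508.09422.
7. S. Mao. Near optimal algorithms for noisy $k$-XOR under low-degree heuristic. arXiv:2604.10457.
8. A. Babakhani, E. Fontana, J. L. Kim, S. Chakrabarti, R. Shaydulin. Hypergraph cycle enumeration for efficient inference of planted $k$-XOR with smooth trade-off. arXiv:2610.40941.
9. P. Kothari, J. Xu. Smooth trade-off for tensor PCA via sharp bounds for Kikuchi matrices. 2025.
10. A. Gilyén, Y. Su, G. H. Low, N. Wiebe. Quantum singular value transformation and beyond. arXiv:1806.01838.
11. A. Bandeira, D. Kunisky, P. Nizić-Nikolac, L. Pesenti, R. Wang. Convergence of Kikuchi matrices to $\Gamma$-independent and $q$-Gaussian limits. arXiv:2610.02008.
12. G. Last, M. Penrose. *Lectures on the Poisson Process.* Cambridge University Press, 2017.
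13. J. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12, 2012.

## Appendix A: Proof of Proposition 1

Let $p=\lceil\frac14\ell\log x\rceil$ and $\theta=(kp+\ell)/n$. For $x\ge x_0$ we have
$$\theta\le x^{-1/2}\le e^{-p/\ell},\qquad|\mathcal X|\le(ekx)^\ell\le x^{2\ell}\le e^{8p}.\tag{6}$$

**Symmetrization.** Let $A',P'$ come from an independent copy of the observations, with expectation $\mathbb E'$. Put $Z=PP'(A-A')P'P$ and
$$\xi=\Pr[\mathrm{Poi}(d)>2d-1]\le d/(d-1)^2\le4/d .$$
The projector $P'$ removes a given state with probability at most $\xi$. This remains true after one extra observation is added.

Each entry of $A-\mathbb E'[P'AP']$ is thus at most $2\xi$ times the corresponding entry of $A$ in absolute value. After projecting by $P$, the absolute row and column sums are at most $4\xi d$.

Each entry of $\mathbb E'[A'-P'A'P']$ comes from a single edge. By the Mecke formula [12], it is at most $2\xi q$ in absolute value. So the absolute row and column sums of this matrix are at most $2\xi d$. Together these bounds give
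$$\|P(A-\mathbb EA)P-\mathbb E'Z\|\le6\xi d\le24 .\tag{7}$$

The union of the two copies is a Poisson process of intensity $2q$. Let $Q$ project on the states at which at most $4d$ of its observations are available, so that $PP'\preceq Q$. Given the union, $A-A'=\sum_o\varepsilon_ob_oM_{S_o}$ with independent uniform signs $\varepsilon_o$.

For a uniform complex phase $\omega$, we have $\mathbb E[\omega\mid\operatorname{sign}\operatorname{Re}\omega=\varepsilon]=2\varepsilon/\pi$. Let $X=\sum_o\omega_ob_o\,QM_{S_o}Q$ with independent uniform phases. Two applications of Jensen's inequality give
$$\mathbb E\|\mathbb E'Z\|^{2p}\le(\pi/2)^{2p}\;\mathbb E\operatorname{tr}(X^*X)^p .\tag{8}$$

**Counting walks.** After averaging the phases, the trace is at most the number of closed walks of length $2p$ from $\mathcal X$ with two properties. They stay in the range of $Q$, and they use each observation equally often in the two directions.

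Label the observations in order of first use. There are at most $p$ labels. By the multivariate Mecke formula, the expected number of walks is bounded by a sum over assignments of edges to labels, with a factor $2q$ for each label. Of the constraint imposed by $Q$, we retain only that at most $4d$ labelled observations are available at each visited state.

The *home direction* of a label is the direction of its first use, and its tag is the tag of that move. Call a label *clean* if it has a tag that differs from the tags of all earlier labels. Otherwise call it *dirty*. Each step is of one of four kinds. Fix the sequence of kinds, which determines the number $u$ of dirty labels. Given the earlier steps, the possible next steps contribute as follows.

1. First use of a clean label: total factor at most $2d$.
2. First use of a dirty label: total factor at most $2(pkd/n+d/x)=2d\theta$.
3. Repeated use in the home direction: at most $4d$ choices, by the retained constraint.
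4. Use against the home direction: at most $\ell+u$ choices. Indeed, such a move along a clean label removes its tag, so that tag lies in the current state. Clean labels have distinct tags, and the state has at most $\ell$ vertices.

Exactly $p$ steps are of the fourth kind. Hence
$$\mathbb E\operatorname{tr}(X^*X)^p\le|\mathcal X|\,4^{2p}(4d)^p\max_{u\ge0}\theta^u(\ell+u)^p .$$
By (6), $\theta^u(\ell+u)^p\le\ell^p(\theta e^{p/\ell})^u\le\ell^p$. Substituting in (8) gives
$$\mathbb E\|\mathbb E'Z\|^{2p}\le e^{8p}\bigl(4\pi\sqrt{d\ell}\bigr)^{2p}.$$
By Markov's inequality, $\|\mathbb E'Z\|\le4\pi e^{12}\sqrt{d\ell}$ except with probability $e^{-16p}\le x^{-4\ell}$. With (7), this proves the proposition with $C_0=4\pi e^{12}+24$. ∎
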